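# A short proof of the Gao–Ma–Yao classification of hypersurfaces of $\mathbb H^2\times\mathbb H^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao, Ma and Yao classified the hypersurfaces of $\mathbb H^2\times\mathbb H^2$ with constant principal curvatures and constant product angle function. We give a self-contained proof of about two pages that uses only linear algebra and $d^2=0$. In a frame adapted to the product, the shape operator has constant entries. These satisfy three quadratic equations, and each solution integrates at once in Minkowski space. We also deduce the classifications of homogeneous and of isoparametric hypersurfaces.

## 1. Introduction

### The theorem

Let $\mathbb R^3_1$ carry the form $\langle p,q\rangle=-p_1q_1+p_2q_2+p_3q_3$, and let $\mathbb H^2=\{\langle p,p\rangle=-1,\ p_1>0\}$, with isometry group $\mathrm O^+(1,2)$.

A *hypersurface* is a smooth immersion $(p,q):M\to\mathbb H^2\times\mathbb H^2$ of a connected $3$-manifold, with a unit normal $N=(N_1,N_2)$. If $M$ is not orientable, we pass to its double cover. Completeness is not assumed. The shape operator is $A=-\bar\nabla N$, and the *product angle function* is $C=|N_1|^2-|N_2|^2$.

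Put $n=(1,0,1)$, and let $h(p)=\log(-\langle p,n\rangle)$ be the corresponding Busemann function. The models are the following connected embedded hypersurfaces:

$$
\begin{aligned}
M_\Gamma&=\Gamma\times\mathbb H^2, &&\Gamma\subset \mathbb H^2\text{ a complete curve of constant curvature},\\
M^c_{1,\pm1}&=\{(p,q):\sqrt{1-c}\;h(p)=\pm\sqrt c\;h(q)\}, &&0<c<1,\\
M_\tau&=\{(p,q):\langle p,q\rangle=\tau\}, &&\tau<-1.
\end{aligned}
$$

**Theorem** (Gao–Ma–Yao [5, Theorem 1.1]). *Let $M$ be a hypersurface of $\mathbb H^2\times\mathbb H^2$ with constant principal curvatures and constant $C$. Then, up to an isometry of $\mathbb H^2\times\mathbb H^2$, $M$ is an open part of some $M_\Gamma$, $M^c_{1,-1}$, $M^c_{1,1}$ or $M_\tau$.*

Our description of $M^c_{1,\pm1}$ agrees with that of [5]. There it is the image of $(t,r,s)\mapsto\big(\Pi(\sqrt c\,t,r),\,\Pi(\pm\sqrt{1-c}\,t,s)\big)$, where
$$
\Pi(t,r)=\cosh t\;\gamma(r)+\sinh t\;(n-\gamma(r)),\qquad \gamma(r)=(1+r^2/2,\ r,\ r^2/2).
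$$
In the global coordinates $(h,p_2)$ of $\mathbb H^2$, the point $\Pi(t,r)$ is $(-t,\,r\exp(-t))$. So this image is exactly the level set above.

### Earlier proofs

The analogous theorem for $\mathbb S^2\times\mathbb S^2$ is due to Urbano [9].

For $|C|<1$, the proof in [5] works in a principal frame. It distinguishes six cases, according to the principal curvatures and to whether $C=0$, and treats them with the Gauss and Codazzi equations. It identifies the hypersurfaces by two further arguments.

- For $M^c_{1,\pm1}$, it proves a structure theorem for a larger class of hypersurfaces. This involves solving Riccati equations, constructing commuting frames in three cases, and reparametrizing.
- For $M_\tau$, it shows that a focal surface is totally geodesic and Lagrangian, and then applies a classification theorem from [6].

Li, Vrancken, Wang and Yao [8] later classified the hypersurfaces with constant $C$ and either constant mean curvature or constant scalar curvature. These results are stronger, and the Theorem can be extracted from them. That route passes through additional families, governed by the sine-Gordon and related equations.

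Li, Tan and Yao [7] proved the analogue of the Theorem for $\mathbb H^m\times\mathbb H^k$ with $m\ge3$ and $k\ge2$. They use Cartan-type formulas and a structure theorem of Carvalho and Tojeiro [1], and they refer to [5] for $m=k=2$.

### What is new

The contribution is the proof, which differs from that of [5] in two ways.

1. We never diagonalize $A$. One short argument (Step 2) shows that its matrix in the product frame is constant, whatever the multiplicities. The six cases reduce to the question of whether one entry vanishes.
2. We identify the hypersurfaces by conserved quantities: two null directions in Step 3, and one Lorentz transformation in Step 4. These replace the structure theorem, the focal surface and the appeal to [6]. They are defined on all of $M$, so no local patching is needed.

No classification or existence theorem is used.

The product frame is the one used in [5, 8], and equations (5) below are the equations of [8, §2.3] written with differential forms. We derive them from scratch. Step 2 is modelled on Hopf's classical reading of the Codazzi equations as Cauchy–Riemann equations. Step 4 uses É. Cartan's uniqueness argument for moving frames.

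## 2. Proof of the Theorem

It suffices to show that, after an isometry, the image of $M$ lies in a model. The image is then open in the model, because both have dimension three.

### Step 0. The case $C=\pm1$

After exchanging the factors if necessary, $N=(u,0)$. Let $e$ be the rotation of $u$ by a right angle in $T_p\mathbb H^2$. Since $\langle dp,u\rangle=0$, we have $dp=\omega\,e$ and $du=\alpha\,e$, where $\omega$ is the $1$-form dual to $(e,0)$ and $\alpha$ is some $1$-form.

The operator $-A=\alpha\otimes(e,0)$ is symmetric, so $\alpha=\kappa\omega$, where $\kappa=-\operatorname{tr}A$ is constant. Hence $w=u-\kappa p$ is a constant vector, and $p$ takes values in the plane section
$$\Gamma=\{p\in\mathbb H^2:\langle p,w\rangle=\kappa\}.$$
This curve has unit normal $w+\kappa p$, whose derivative is $\kappa\,dp$, so its curvature is constant. Thus $M$ lies in $M_\Gamma$.

### Step 1. The frame

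From now on $|C|<1$. Write $N=(au,bv)$, where $u,v$ are unit vectors and
$$a=\sqrt{(1+C)/2},\qquad b=\sqrt{(1-C)/2}$$
are positive constants. Let $e$ and $f$ be the rotations of $u$ and $v$ by a right angle. Then $(p,u,e)$ and $(q,v,f)$ are orthonormal frames of $\mathbb R^3_1$, and
$$E_0=(bu,-av),\qquad E_1=(e,0),\qquad E_2=(0,f)$$
is an orthonormal frame on $M$.

Let $\theta,\omega_1,\omega_2$ be the dual coframe, and put $\alpha=\langle du,e\rangle$ and $\beta=\langle dv,f\rangle$. The identity $d(p,q)=\theta E_0+\omega_1E_1+\omega_2E_2$ and orthonormality give

$$
\begin{aligned}
dp&=b\theta\,u+\omega_1e, & du&=b\theta\,p+\alpha\,e, & de&=\omega_1p-\alpha\,u,\\
dq&=-a\theta\,v+\omega_2f,\quad & dv&=-a\theta\,q+\beta f,\quad & df&=\omega_2\,q-\beta\,v.
\end{aligned}\tag{1}
$$

Hence $dN=ab\,\theta\,(p,-q)+a\alpha E_1+b\beta E_2$. The first term is normal to $\mathbb H^2\times\mathbb H^2$, so
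$$-A=a\alpha\otimes E_1+b\beta\otimes E_2.$$
Since $A$ is symmetric, $AE_0=0$ and there are functions $x,y,z$ with

$$a\alpha=x\,\omega_1+z\,\omega_2,\qquad b\beta=z\,\omega_1+y\,\omega_2.\tag{2}$$

Thus $S=\begin{pmatrix}x&z\\ z&y\end{pmatrix}$ is the matrix of $-A$ on $E_0^\perp$. By hypothesis, its eigenvalues are constant.

Now differentiate (1). The $e$-components of $d^2p=d^2u=0$ and the $f$-components of $d^2q=d^2v=0$ are

$$d\omega_1=b\,\theta\wedge\alpha,\quad d\alpha=b\,\theta\wedge\omega_1,\quad d\omega_2=-a\,\theta\wedge\beta,\quad d\beta=-a\,\theta\wedge\omega_2.\tag{3}$$

The $u$-component of $d^2p=0$ is $b\,d\theta=\alpha\wedge\omega_1$, that is,

$$ab\,d\theta=-z\,\omega_1\wedge\omega_2.\tag{4}$$

Finally, differentiating (2) and using (3) gives

$$
\begin{aligned}
dx\wedge\omega_1+dz\wedge\omega_2&=\theta\wedge(ab\,\omega_1-bx\,\alpha+az\,\beta),\\
dz\wedge\omega_1+dy\wedge\omega_2&=\theta\wedge(-ab\,\omega_2-bz\,\alpha+ay\,\beta).
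\end{aligned}\tag{5}
$$

### Step 2. The matrix $S$ is constant

Evaluating (5) on $(E_1,E_2)$ gives $E_1z=E_2x$ and $E_2z=E_1y$. Since $\operatorname{tr}S$ and $\det S$ are constant, $dy=-dx$ and $2z\,dz=(y-x)\,dx$. Therefore
$$2z\,E_2x=(y-x)\,E_1x,\qquad -2z\,E_1x=(y-x)\,E_2x.$$
Multiply the first equation by $E_2x$ and the second by $E_1x$, and subtract:
$$z\big((E_1x)^2+(E_2x)^2\big)=0.$$
So on the open set $\{z\neq0\}$ we have $dx=g\theta$ for some function $g$. By (4),
$$0=d(g\theta)(E_1,E_2)=-gz/(ab),$$
and hence $dx=0$ on this set.

Consequently $z=0$ on the open set $\{dx\ne0\}$. There $x$ is an eigenvalue of $S$ and takes at most two values, which is possible only if that set is empty. So $x$ is constant. Then $y$ and $z^2=xy-\det S$ are constant, and so is $z$ by continuity.

The left sides of (5) therefore vanish. The two forms in parentheses are combinations of $\omega_1$ and $\omega_2$, so they vanish too. By (2), this says

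$$b^2x^2=a^2(b^2+z^2),\qquad a^2y^2=b^2(a^2+z^2),\qquad z\,(b^2x-a^2y)=0.\tag{6}$$

### Step 3. If $z=0$, then $M$ lies in $M^c_{1,\pm1}$

By (6) and (2), $\alpha=\varepsilon\omega_1$ and $\beta=\delta\omega_2$ with $\varepsilon,\delta\in\{\pm1\}$. By (1), the future-pointing null vectors $\xi=p-\varepsilon u$ and $\eta=q-\delta v$ satisfy

$$d\xi=-\varepsilon b\,\theta\,\xi,\qquad d\eta=\delta a\,\theta\,\eta.\tag{7}$$

So their directions are constant.

The group $\mathrm O^+(1,2)$ is transitive on future-pointing null vectors. After an isometry of each factor, we may therefore assume that $\xi=\eta=n$ at one point $m_0\in M$. Since $\langle p,\xi\rangle=\langle q,\eta\rangle=-1$, we then have
$$\xi=\exp(-h(p))\,n,\qquad \eta=\exp(-h(q))\,n$$
everywhere on $M$.

Now (7) reads $d(h(p))=\varepsilon b\,\theta$ and $d(h(q))=-\delta a\,\theta$. Hence $\varepsilon a\,h(p)+\delta b\,h(q)$ is constant, and it vanishes at $m_0$. Thus $M$ lies in $M^c_{1,-\varepsilon\delta}$ with $c=b^2$.

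### Step 4. If $z\neq0$, then $M$ lies in $M_\tau$

By (6), $b^2x=a^2y$ and
$$0=(b^2x)^2-(a^2y)^2=a^2b^2(b^2-a^2).$$
Hence $a=b$, $x=y$ and $x^2-z^2=a^2$.

Replacing $f$ by $-f$ changes the signs of $\omega_2$, $\beta$ and $z$ and preserves (1) and (2), so we may assume $xz<0$. Then $z=a/\sinh\ell$ and $x=-a\coth\ell$ for a constant $\ell\ne0$. Solving (2) for $\omega_2$ and $\beta$ gives

$$\omega_2=\cosh\ell\;\omega_1+\sinh\ell\;\alpha,\qquad \beta=-\sinh\ell\;\omega_1-\cosh\ell\;\alpha.\tag{8}$$

Put
$$\tilde q=\cosh\ell\;p+\sinh\ell\;u,\qquad \tilde v=-\sinh\ell\;p-\cosh\ell\;u.$$
Then $(\tilde q,\tilde v,e)$ is an orthonormal frame with $\tilde q\in\mathbb H^2$. By (1) and (8),
$$d\tilde q=-a\theta\,\tilde v+\omega_2e,\qquad d\tilde v=-a\theta\,\tilde q+\beta e,\qquad de=\omega_2\tilde q-\beta\tilde v.$$

These are the same equations as those of $(q,v,f)$ in (1). In other words, the matrices $F$ with columns $q,v,f$ and $\tilde F$ with columns $\tilde q,\tilde v,e$ satisfy $F^{-1}dF=\tilde F^{-1}d\tilde F$. So $G=F\tilde F^{-1}$ has $dG=0$. It is therefore a constant element of $\mathrm O^+(1,2)$ with $G\tilde q=q$, and
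$$\langle Gp,q\rangle=\langle p,\tilde q\rangle=-\cosh\ell.$$
The isometry $(G,\mathrm{Id})$ thus carries $M$ into $M_\tau$ with $\tau=-\cosh\ell<-1$. This completes the proof. $\blacksquare$

## 3. Homogeneous and isoparametric hypersurfaces

For completeness, we deduce the two principal applications of the Theorem, [5, Corollary 1.2 and Theorem 1.3]. Nothing in this section is used above.

A hypersurface is *isoparametric* if its nearby, locally defined parallel hypersurfaces have constant mean curvature. Regular level sets of isoparametric functions have this property.

**Corollary.** *Up to isometry, a homogeneous hypersurface of $\mathbb H^2\times\mathbb H^2$ is one of the models, and an isoparametric hypersurface is an open part of one of the models.*

*Proof.* Suppose $M$ is homogeneous. Ambient isometries preserve or exchange the factors, so $C$ and the principal curvatures take finitely many values on $M$. By continuity they are constant, and the Theorem applies. Since $M$ is complete and the model is connected, $M$ is the whole model.

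Suppose $M$ is isoparametric. Let $D(t)$ be the Jacobian determinant of the map $m\mapsto\exp_m(tN)$ onto the parallel hypersurface. Then $D(0)=1$, and $-D'/D$ is the trace of the shape operator of the parallel hypersurface. So, on a small neighbourhood $U\subset M$ and for small $t$, the function $D(t)$ does not depend on $m\in U$.

At each point write $N=(au,bv)$ with $a,b\ge0$ and unit vectors $u,v$, choosing $u$ or $v$ arbitrarily if its coefficient vanishes. Define $E_0,E_1,E_2$ as in Step 1. These are eigenvectors of the Jacobi operator $\bar R(\cdot,N)N$, with eigenvalues $0,-a^2,-b^2$. Since the curvature is parallel, the Jacobi equation gives
$$
D(t)=\det\Big[\operatorname{diag}(1,\cosh at,\cosh bt)-\operatorname{diag}\Big(t,\frac{\sinh at}{a},\frac{\sinh bt}{b}\Big)A\Big],\tag{9}
$$
where a quotient with zero denominator means $t$.

Expanding by rows, we get $D(t)=\sum_\lambda P_\lambda(t)\exp(\lambda t)$, with polynomials $P_\lambda$ and distinct exponents $\lambda\in\{\pm a\pm b\}$. Such an expansion is unique, and $D\not\equiv0$. Fix $\lambda$ with $P_\lambda\ne0$. This one number lies in $\{\pm a\pm b\}$ at every point of $U$, so
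$$1-C^2=4a^2b^2=(\lambda^2-1)^2\quad\text{on }U.$$
Hence $C$ is constant on $M$.

The formulas for $A$ in Steps 0 and 1 use only the constancy of $C$, and they show that $\det A=0$. By (9), the quantities
$$D'(0)=-\operatorname{tr}A,\qquad D''(0)=1+(\operatorname{tr}A)^2-\operatorname{tr}A^2$$
are constant as well. So the characteristic polynomial of $A$ is constant, and the Theorem applies. $\blacksquare$

The use of $D(t)$ follows [9, 5]. In [5], the constancy of $C$ is obtained from derivatives of $D$ up to order eight. That constancy is now known for products of space forms in all dimensions [3] (see also [2]), and the exponential form of the determinant is exploited in [7]. We claim no novelty for this section. For the homogeneous case in much greater generality, see [4].

## References

1. A. Carvalho, R. Tojeiro, *On a class of hypersurfaces of a product of two space forms*, arXiv:2602.16087.
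2. J. Chen, X. Liu, W. Yang, *Isoparametric submanifolds in products of space forms*, arXiv:2609.37739.
3. R. F. de Lima, G. Pipoli, *Isoparametric hypersurfaces in products of simply connected space forms*, arXiv:2511.12527.
4. J. C. Díaz-Ramos, M. Domínguez-Vázquez, T. Otero, *Cohomogeneity one actions on symmetric spaces of noncompact type and higher rank*, arXiv:2202.05138.
5. D. Gao, H. Ma, Z. Yao, *On hypersurfaces of $\mathbb H^2\times\mathbb H^2$*, Sci. China Math. 67 (2024); arXiv:2209.10467.
6. D. Gao, J. Van der Veken, A. Wijffels, B. Xu, *Lagrangian surfaces in $\mathbb H^2\times\mathbb H^2$*, arXiv preprint, 2021.
7. H. Li, R. Tan, Z. Yao, *Complete classification of isoparametric hypersurfaces in $\mathbb H^m\times\mathbb H^n$*, arXiv:2609.34876.
8. H. Li, L. Vrancken, X. Wang, Z. Yao, *Hypersurfaces of $\mathbb H^2\times\mathbb H^2$ with constant sectional curvature*, arXiv:2606.24686.
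9. F. Urbano, *On hypersurfaces of $\mathbb S^2\times\mathbb S^2$*, Comm. Anal. Geom. 27 (2019), 1381–1416.
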